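\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Beauville's conjecture in positive characteristic]{Beauville's conjecture on direct images in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f:Y\longrightarrow X$ be a finite morphism of smooth projective curves, with $X$ of genus at least two. Beauville conjectured that the direct image of a general vector bundle on $Y$ is stable. Over a field of characteristic $p>0$, we prove this for bundles of any rank $r\ge 2$ and for every $f$ of separable degree $n$, provided that $rn$ exceeds a constant depending only on $p$. The result lifts to covers in characteristic zero which have good reduction at $p$.
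\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, and let $f:Y\longrightarrow X$ be a finite morphism between smooth connected projective curves over $k$. Assume that the genus $g$ of $X$ is at least two. For an integer $r\ge1$, consider the following statement:
\begin{enumerate}
\item[$\mathbf{(B_r)}$] For every integer $d$, the direct image $f_*V$ of a general vector bundle $V$ of rank $r$ and degree $d$ on $Y$ is stable.
\end{enumerate}

Beauville, working over $\mathbb C$, conjectured that $(\mathrm B_r)$ always holds \cite{Be1}, \cite[Conjecture 6.5]{Be2}. He verified this for \'etale covers and for covers whose degree is small compared with the genus; he also treated line bundles of small Euler characteristic. In positive characteristic, the case of the Frobenius morphism follows from the work of Mehta and Pauly \cite{MP} and of Sun \cite{Su}. Coskun, Larson and Vogt \cite{CLV1} proved $(\mathrm B_r)$ when $f$ is \emph{general} in a component of the Hurwitz space and the characteristic is zero or larger than $\deg f$. Their survey \cite{CLV2} lists the case of an arbitrary cover as open. We show that, in a given positive characteristic, the conjecture in rank at least two holds for all covers, with the possible exception of finitely many values of the pair (rank, separable degree).

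\begin{thm}\label{main}
For each prime $p$ there is a constant $C(p)$ with the following property. Let $k$ have characteristic $p$, and let $n$ be the separable degree of $f$. Then $(\mathrm B_r)$ holds for every $r\ge2$ such that $rn\ge C(p)$.
\end{thm}

The constant does not depend on the curves or on their genera. Nothing is assumed about the ramification or the monodromy of $f$, and $r$ need not be related to $p$.

The proof goes through a quantitative form of stability. For a vector bundle $E$ of rank $N$ on $X$, it reads:
\begin{enumerate}
\item[\textbf{(S)}] Every subsheaf $F\subset E$ of rank $\nu$ satisfies
\[
\deg F\,\le\,\nu\,\mu(E)-N^{-2/3}\min(\nu,N-\nu)\,.
\]
\end{enumerate}
In Section \ref{reduction} we deduce Theorem \ref{main} from the following result.

\begin{thm}\label{main'}
For each prime $p$ there is a constant $n_0(p)$ with the following property. Let $k$ have characteristic $p$, and let $f$ be separable of degree $n\ge n_0(p)$. If $V$ is a general vector bundle on $Y$ of rank two or three, and of any degree, then $f_*V$ has property {\rm (S)}.
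\end{thm}

To prove Theorem \ref{main'}, we start from $L\otimes f^*M$, where $L$ is a general line bundle and $M$ is destabilized by a power of Frobenius, and we deform it in many steps. A subsheaf of the direct image has an \emph{excess}, which measures how far it is from being of the form $F'\otimes M$. The instability of the Frobenius pull--back of $M$ bounds the excess of any subsheaf of large slope. On the other hand, almost every step forces that excess to increase. After enough steps, no such subsheaf is left.

\begin{cor}\label{lifting}
Let $R$ be a discrete valuation ring of mixed characteristic $(0,p)$, and let $\mathcal Y\longrightarrow\mathcal X$ be a finite morphism of smooth projective $R$--curves with geometrically connected fibers of genus at least two. Let $n$ be the separable degree of its special fiber. If $r\ge2$ and $rn\ge C(p)$, then $(\mathrm B_r)$ holds for its geometric generic fiber.
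\end{cor}

\begin{proof}
We may assume that $R$ is complete with algebraically closed residue field. A vector bundle on the special fiber of $\mathcal Y$ then lifts to $\mathcal Y$, because the obstructions lie in an $H^2$. Direct images by finite morphisms commute with base change, and geometric stability is an open condition.
\end{proof}

\textbf{Remarks:} (a) These results fall short of the whole conjecture. They say nothing about line bundles, and in characteristic zero they require a prime of good reduction which is small compared with $rn$.

(b) The constants are effective; we have not tried to make them small.

\subsection{Notation and conventions}
From now on $k$ has characteristic $p>0$. We write $K$ for the function field of $X$, and a subscript $\eta$ for the generic fiber of a sheaf. The slope of a vector bundle $E$ is $\mu(E)=\deg E/\rk E$, and $\mu_{\max}(E)$ is the largest slope of a non-zero subsheaf.

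The stack of vector bundles of given rank and degree on a curve is irreducible, and \emph{general} refers to a non-empty open substack. In a family of vector bundles, the absence of subsheaves of given rank and of degree at least a given number is an open condition, by the properness of Quot schemes. In particular, to prove that $f_*V$ is stable, or has property (S), for general $V$, it suffices to exhibit one such $V$ of the required rank and degree.

We use the following facts about curves of genus $g\ge 2$.
\begin{enumerate}
\item[(F1)] Pull--back by a finite separable morphism preserves semistability \cite[\S~3.2]{HL}.
\item[(F2)] Direct image by the Frobenius morphism preserves semistability \cite{MP} and stability \cite{Su}.
\item[(F3)] A vector bundle of rank $N$ and degree $\delta$ has a subsheaf of rank $r$ and degree $\delta'$ whenever $0<r\le N$ and $r\delta-N\delta'\ge r(N-r)(g-1)$. This is Hirschowitz's bound \cite{Hi}; see \cite{JP} for its use in positive characteristic.
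\end{enumerate}

\section{Reduction to ranks two and three}\label{reduction}

\subsection{Gluing two vector bundles}
Property (S) allows us to add a bundle of smaller rank.

\begin{prp}\label{gluing}
Let $f$ have degree $n$, and let $r=r'+r''$ with $0<r''\le 3r'/4$. Fix an integer $d$, and let $\mu$ be the slope of the direct image of a bundle of rank $r$ and degree $d$. Assume that:
\begin{enumerate}
\item[(i)] the direct image of a general bundle of rank $r'$, of any degree, has property {\rm (S)};
\item[(ii)] there are integers $d_-<d_+$ with $d_+-d_-<(r'n)^{1/3}/7$ such that general bundles of rank $r''$ and degrees $d_-$, $d_+$ have semistable direct images, whose slopes satisfy $\mu_-<\mu<\mu_+$.
\end{enumerate}
Then the direct image of a general bundle of rank $r$ and degree $d$ is stable.
\end{prp}

\begin{proof}
Let $T$ be the structure sheaf of $d_+-d_-$ distinct points of $Y$. Choose surjections $V'\longrightarrow T$ and $V''\longrightarrow T$, where $V'$ has rank $r'$ and degree $d-d_-$, and $V''$ has rank $r''$ and degree $d_+$. Call their kernels $V'_-$ and $V''_-$. Bundles of given rank and degree endowed with a surjection onto $T$ form an irreducible stack, and every bundle of the appropriate rank and degree occurs as a kernel. Hence we may take all four bundles to be general.

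Let $V=V'\times_TV''$, a bundle of rank $r$ and degree $d$. Denoting direct images by the letter $E$, we have exact sequences
\[
0\longrightarrow E''_-\longrightarrow E\longrightarrow E'\longrightarrow0\,,\qquad
0\longrightarrow E'_-\longrightarrow E\longrightarrow E''\longrightarrow0\,.
\]
They show that $\mu(E'_-)<\mu<\mu(E')$. Put $N=r'n$. As $\mu(E')-\mu(E'_-)=(d_+-d_-)/N$, we obtain
\begin{equation}\label{close}
\mu(E')-\tfrac17N^{-2/3}\,<\,\mu\,<\,\mu(E'_-)+\tfrac17N^{-2/3}\,.
\end{equation}

Let $F$ be a non-zero proper subbundle of $E$. Let $F'$ be its image in $E'$, and let $F'_-=F\cap E'_-$. Then
\[
\rk F'-\rk F'_-\,\le\,\rk F-\rk F'_-\,\le\,\rk E''\,\le\,3N/4\,.
\]
So $\rk F'\le7N/8$ or $\rk F'_-\ge N/8$.

In the first case, (S) and \eqref{close} show that $F'$ is zero or has slope less than $\mu$. The same is true of $F\cap E''_-$, by (ii). Hence $\mu(F)<\mu$.

In the second case, $E/F$ is an extension of a quotient of $E''$ by $E'_-/F'_-$. Each of these two sheaves has degree at least $\mu$ times its rank, with strict inequality if the rank is positive. For the former this follows from (ii), and for the latter from (S) and \eqref{close}. Hence $\mu(E/F)>\mu$.
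\end{proof}

\subsection{Arbitrary rank}

\begin{proof}[Proof that Theorem \ref{main'} implies Theorem \ref{main}]
Write $f$ as a separable morphism followed by an iterated Frobenius morphism. By (F2), we may assume that $f$ is separable. Let $n_0=n_0(p)$; we may suppose that $n_0>14^3$. We put $C(p)=(15n_0)^3$.

Following Beauville \cite{Be1}, we can trade rank for degree. Let $\pi:Y'\longrightarrow Y$ be any connected separable cover of degree $a$. If $V$ has rank two on $Y'$, then $\pi_*V$ has rank $2a$, every degree is attained in this way, and $f_*\pi_*V=(f\pi)_*V$. So Theorem \ref{main'} gives property (S) in rank $2a$ whenever $an\ge n_0$. This settles all even $r$.

Let $r$ be odd and $n\ge n_0$. The case $r=3$ is part of Theorem \ref{main'}. Apply Proposition \ref{gluing} with $(r',r'')=(3,2)$ if $r=5$, and with $(r',r'')=(r-3,3)$ if $r\ge7$. By Theorem \ref{main'}, condition (ii) can be met with $d_+-d_-\le2$.

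Finally, let $r$ be odd and $n<n_0$. Then $(r-1)n>(14n_0)^3$, and we apply Proposition \ref{gluing} with $(r',r'')=(r-1,1)$. If $L$ is a general line bundle such that $\mu(f_*L)$ is an integer, then a twist of $f_*L$ by a line bundle has no cohomology, so $f_*L$ is semistable. Hence (ii) can be met with $d_+-d_-\le2n$.
\end{proof}

\section{Frobenius pull--backs}

For the rest of the paper, $f$ is separable of degree $n$, and $r\in\{2,3\}$. We put $P=4$ if $(p,r)=(2,3)$, and $P=p$ otherwise. Let $X'$ be the smooth projective curve with function field $K'=K^{1/P}$, and let
\[
\varphi\,:\,X'\,\longrightarrow\,X
\]
be the natural morphism. It is an iterated Frobenius morphism of degree $P$, and $X'$ has genus $g$. We set
\[
\varepsilon\,=\,n^{-3/5}\,.
\]
The constants implied by the symbols $O(\cdot)$ and $\asymp$, and the meaning of ``$n$ is large'', depend only on $p$. We assume throughout that $n$ is large.

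\subsection{The maximal slope of $\varphi^*f_*L$}
The first lemma is of a type familiar from the work of Raynaud \cite{Ra} and Hein \cite{He}. We include a proof which is valid in any characteristic.

\begin{lem}\label{vanishing}
Let $W$ be a semistable bundle of rank $q$ on $Y$. If $L$ is a general line bundle with $\chi(W\otimes L)\le-q^2$, then $H^0(W\otimes L)=0$.
\end{lem}

\begin{proof}
For a line bundle $L$, let $S_L\subset W$ be the subbundle such that $S_L\otimes L$ is generically generated by $H^0(W\otimes L)$. For general $L$ of degree $d$, put $h(d)=h^0(W\otimes L)$ and $t(d)=\rk S_L$. If the pair $(L,y)\in\mathrm{Pic}^d(Y)\times Y$ is general, then so is $(L(-y),y)$. Hence $t(d)=h(d)-h(d-1)$. Moreover $S_{L(-y)}\subset S_L$, so $t(d-1)\le t(d)$.

We claim that $t(d-1)=t(d)>0$ implies $\chi(W\otimes L)>0$ for $L$ of degree $d$. Indeed, in this case
\[
S_L\,=\,S_{L(-y)}\,=\,S_{L(y'-y)}
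\]
for general $(L,y,y')$. Every line bundle of degree zero is a product of $g(Y)$ bundles of the form $\mathcal O_Y(y'-y)$. So $S_L$ equals a fixed subbundle $S$ for all general $L$ of degree $d$ or $d-1$. Now
\[
h^0(S\otimes L)-h^0(S\otimes L(-y))\,=\,t(d)\,=\,\rk S\,,
\]
whence $h^1(S\otimes L)=h^1(S\otimes L(-y))$. By Serre duality, for a general $L'$ of degree $d-1$, all sections of $(S\otimes L')^\vee\otimes\omega_Y$ vanish at a general point. Therefore these $h^1$ are zero, and $\chi(S\otimes L)=h(d)>0$. The claim follows from the semistability of $W$.

Suppose now that $h(d)>0$ while $\chi(W\otimes L)\le-q^2$ in degree $d$. Then $\chi\le0$ up to degree $d+q$, and the claim gives $0<t(d)<t(d+1)<\cdots<t(d+q)$. This contradicts $t(d+q)\le q$.
\end{proof}

\begin{dfn}
{\rm An integer $d$ is} good {\rm if a general line bundle $L$ of degree $d$ on $Y$ satisfies}
\[
\mu_{\max}(\varphi^*f_*L)\,\le\,\mu(\varphi^*f_*L)+\varepsilon\,.
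\]
\end{dfn}

Most integers are good. As in \cite[\S~4.1]{BdS}, the maximal slope of a direct image is controlled by transferring the problem to $Y$ and using (F1).

\begin{prp}\label{most}
Among any $n$ consecutive integers, those which are not good can be covered by $O(n^{2/5})$ intervals of total length $O(n^{4/5})$.
\end{prp}

\begin{proof}
Let $L$ be general of degree $d$, and put $\Lambda=\varphi^*f_*L$. We first show that, for integers $a$ and $q>0$,
\begin{equation}\label{test}
a/q\,\ge\,\mu(\Lambda)+P^2q/n\quad\Longrightarrow\quad\mu_{\max}(\Lambda)\,\le\,a/q\,.
\end{equation}
Fix a semistable bundle $G$ on $X'$ of rank $q$ and slope $g-1-a/q$. By (F1) and (F2), the bundle $W=f^*\varphi_*G$, of rank $Pq$, is semistable. The projection formula gives
\[
H^i(X',\Lambda\otimes G)\,=\,H^i(X,f_*L\otimes\varphi_*G)\,=\,H^i(Y,W\otimes L)\,.
\]
Thus $\chi(W\otimes L)=nq(\mu(\Lambda)-a/q)\le-(Pq)^2$, and Lemma \ref{vanishing} shows that $H^0(\Lambda\otimes G)=0$. A subsheaf $\Lambda_1\subset\Lambda$ of slope greater than $a/q$ would have $\chi(\Lambda_1\otimes G)>0$. This proves \eqref{test}.

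Let $Q=\lfloor\varepsilon n/(2P^2)\rfloor\asymp n^{2/5}$ and $\alpha=\mu(\Lambda)+3\varepsilon/4$. By Dirichlet's theorem, there is a fraction $a/q$ with $1\le q\le Q$ and $|\alpha-a/q|\le1/(qQ)$. If $q\ge4/(\varepsilon Q)$, then
\[
P^2q/n\,\le\,\varepsilon/2\,\le\,a/q-\mu(\Lambda)\,\le\,\varepsilon\,,
\]
and $d$ is good by \eqref{test}.

So, if $d$ is not good, then $\alpha$ lies within $1/(qQ)$ of a fraction $a/q$ with $q<4/(\varepsilon Q)=O(n^{1/5})$. When $d$ increases by one, $\alpha$ increases by $P/n$. Hence $\alpha$ stays in an interval of length $P$, and $O(q)$ fractions occur for each $q$. This confines $\alpha$ to $O(n^{2/5})$ intervals of total length $O(n^{1/5}/Q)=O(n^{-1/5})$. It remains to multiply lengths by $n/P$.
\end{proof}

\subsection{An auxiliary bundle}
Let $M$ be a bundle of rank $r$ on $X$, and let
\[
\varphi^*M=M^0\supset M^1\supset\cdots\supset M^r=0
\]
be a filtration whose quotients $M_i=M^i/M^{i+1}$ are line bundles. Put
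\[
w_i\,=\,\deg M_i-P\mu(M)\,,
\]
so that $\sum_iw_i=0$. Let $A$ be a finite dimensional $K$--vector space, and let $F$ be a $K$--subspace of $A\otimes_KM_\eta$. The filtration induces one on $K'\otimes_KF$, whose graded pieces have the form $U_i\otimes M_{i,\eta}$ for subspaces
\[
U_i\,=\,U_i(F)\,\subset\,K'\otimes_KA\,.
\]
We write $u_i=\dim U_i$, so that $\sum_iu_i=\dim F$. The \emph{excess} of $F$ is the integer
\[
e(F)\,=\,ru_0-\dim F\,=\,\sum_{i\ge1}(u_0-u_i)\,.
\]

\begin{prp}\label{auxiliary}
One can choose $M$ and the filtration so that, for all $A$ and $F$,
\[
e(F)\,\ge\,0\qquad\text{and}\qquad\sum_iw_iu_i\,\le\,-e(F)/3\,.
\]
\end{prp}

For $P=p$, we take the maximally Frobenius destabilized bundles of \cite{LP} and \cite{JP}, and the inequality is a variant of the one in \cite{Su}.

\begin{proof}
Let $\Theta$ be a line bundle on $X'$, and let $I$ be the ideal of the diagonal in $X'\times_XX'$. The powers of $I$ define the canonical filtration of $\varphi^*\varphi_*\Theta$, with graded pieces $\Theta\otimes\omega_{X'}^i$ for $0\le i<P$. We will take $M$ to be a subbundle of $\varphi_*\Theta$, with the induced filtration, omitting repeated terms.

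For any such $M$ we have $u_i\le u_0$. Indeed, $F$ is a $K$--subspace of the $K'$--vector space $B=A\otimes_K\Theta_\eta$. Let $\overline F$ be its $K'$--span, so that $u_0=\dim_{K'}\overline F$. Then $K'\otimes_K\overline F$ is a direct summand of the $(K'\otimes_KK')$--module $K'\otimes_KB$, and all its graded pieces have dimension $u_0$. It contains $K'\otimes_KF$, whence the assertion. In particular $e(F)\ge0$. Note also that
\begin{equation}\label{weights}
\sum_iw_iu_i\,=\,-\sum_{i\ge1}w_i(u_0-u_i)\,.
\end{equation}

\emph{The case $P=p$.} Here $r\le p$. Take $\deg\Theta=-(r-1)(g-1)$. Then $\varphi_*\Theta$ has rank $p$ and degree $(p-r)(g-1)$, so by (F3) it has a subbundle $M$ of rank $r$ with $\deg M\ge0$.

The canonical connection on $\varphi^*\varphi_*\Theta$ induces isomorphisms $\mathrm{gr}^i\longrightarrow\mathrm{gr}^{i-1}\otimes\omega_{X'}$ for $0<i<p$ \cite[\S~5.3]{JRXY}, \cite{Su}. Therefore the dimensions of the graded pieces of a horizontal subspace form a non-increasing sequence. Applied to $\varphi^*M$, this shows that $M_i\subset\Theta\otimes\omega_{X'}^i$, and so $\deg M_i\le(2i-r+1)(g-1)$. These upper bounds add up to zero. Hence $\deg M=0$ and
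\[
w_i\,=\,(2i-r+1)(g-1)\,.
\]
Applied to $K'\otimes_KF$, it shows that $u_0\ge\cdots\ge u_{r-1}$. If $r=2$, then \eqref{weights} equals $-(g-1)e(F)$. If $r=3$, it equals $-2(g-1)(u_0-u_2)$, which is at most $-(g-1)e(F)$.

\emph{The case $p=2$, $r=3$, $P=4$.} Pick $x'\in X'$, and let $x=\varphi(x')$ and $\Theta=\omega_{X'}(3x')$. The iterated Cartier operator gives a surjection $\varphi_*\Theta\longrightarrow\omega_X(x)$; let $M$ be its kernel. Then $\chi(M)=2$, so $\deg M=3g-1$.

In terms of a local parameter $\zeta$ on $X'$, the bundle $M$ has the local basis $\zeta^{-3}d\zeta,\ \zeta^{-2}d\zeta,\ d\zeta$ at $x$, and $d\zeta,\ \zeta d\zeta,\ \zeta^2d\zeta$ elsewhere. In both cases it contains $\theta$ and $\zeta\theta$ for a local generator $\theta$ of $\Theta$. Hence $M_0=\Theta$ and $M_1=\Theta\otimes\omega_{X'}$. The degrees of $M_0,M_1,M_2$ are thus $2g+1$, $4g-1$, $6g-4$, while $P\mu(M)=4g-4/3$. So $w_1=1/3$ and $w_2=2g-8/3\ge 4/3$, and we conclude by \eqref{weights}.
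\end{proof}

We fix such an $M$ from now on.

\section{The case of ranks two and three (conclusion of proof)}

Let $L$ be a line bundle on $Y$. We apply the preceding notation to the $n$--dimensional $K$--vector space $A=L_\eta$. For a divisor $D$ on $Y$, put
\[
\Lambda(D)\,=\,\varphi^*f_*(L(D))\,.
\]
All these bundles have generic fiber $K'\otimes_KA$, and
\[
\mu(\Lambda(D))\,=\,P\mu(f_*L)+P\deg(D)/n\,.
\]
For a subspace $U\subset K'\otimes_KA$, we define
\[
\sigma_D(U)\,=\,\deg\big(U\cap\Lambda(D)\big)-\mu(\Lambda(D))\dim U\,.
\]
A reduced divisor on $Y$ will be called \emph{admissible} if its points lie in distinct fibers of $f$, and none of these fibers contains a ramification point. We put $c=2(r-1)$, so $c\in\{2,4\}$.

\subsection{Comparison of lattices}
If $\sigma_D(U)$ is not too negative for two divisors which are far apart, then it is large for some divisor between them.

\begin{lem}\label{mixing}
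Let $Z+B$ be admissible, where $Z$ and $B$ are effective and $\deg B=s$. Let $U$ be a subspace with $\dim U\le2n/3$. Then there is a divisor $D$ with $cZ\le D\le c(Z+B)$ such that
\[
\sigma_D(U)\,\ge\,\frac{\sigma_{cZ}(U)+\sigma_{c(Z+B)}(U)}2+\frac{s\dim U}{2n}\,.
\]
\end{lem}

\begin{proof}
Put $\kappa=\dim U/n$, and let $y$ be a point of $B$. The module $\Lambda(cZ+cy)/\Lambda(cZ)$ is cyclic of length $cP$ over a discrete valuation ring. For $0\le a\le c$, its unique submodule of length $aP$ is $\Lambda(cZ+ay)/\Lambda(cZ)$. Let $P\xi$, with $0\le\xi\le c$, be the length of the image of $U\cap\Lambda(cZ+cy)$ in this module. Then
\[
\sigma_{cZ+ay}(U)-\sigma_{cZ}(U)\,=\,P\beta_y(a)\,,\qquad\text{where }\ \beta_y(a)=\min(\xi,a)-a\kappa\,.
\]
We have
\begin{align*}
\max\big(\beta_y(0),\beta_y(c)\big)-\tfrac12\beta_y(c)&\,=\,\tfrac12|\xi-c\kappa|\,,\\
\beta_y(c/2)-\tfrac12\beta_y(c)&\,=\,\tfrac12\min(\xi,c-\xi)\,.
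\end{align*}
The sum of the right--hand sides is at least $\frac c2\min(\kappa,1-\kappa)\ge\kappa/2$. As $P\ge2$, there is $a_y\in\{0,c/2,c\}$ with
\[
P\beta_y(a_y)\,\ge\,\tfrac12P\beta_y(c)+\kappa/2\,.
\]
The points of $B$ lie over distinct points of $X$, so their contributions add up. We take $D=cZ+\sum_ya_yy$.
\end{proof}

\subsection{Modifications of $L\otimes f^*M$}\label{modifications}
Let $Z$ be admissible. For each point $y$ of $Z$ we make the following choices: a local parameter $z$ of $X$ at $f(y)$, which is also one at $y$; a local generator $\ell$ of $L$ at $y$; and a local basis $m_1,\dots,m_r$ of $M$ at $f(y)$ such that $\varphi^*m_1$ generates $M_0$. For $t_y\in k$, put
\[
v_i\,=\,\sum_{a=1}^i(t_yz^{-2})^{i-a}\,\ell\otimes m_a\qquad(1\le i\le r)\,.
\]
Let $V$ be the bundle which agrees with $L\otimes f^*M$ outside $Z$ and has the basis $v_1,\dots,v_r$ at each $y$. This defines an algebraic family of vector bundles, parametrized by the $t_y$, all contained in $L(cZ)\otimes f^*M$. The change of basis is unipotent, so
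\[
\mu(f_*V)\,=\,\mu(f_*L)+\mu(M)\,.
\]
If $t_y=0$, nothing is changed at $y$. We call $V$ a \emph{$Z$--modification} if all the $t_y$ are non-zero.

The generic fiber of $f_*V$ is $A\otimes_KM_\eta$. Hence $U_i(F)$, $u_i$ and $e(F)$ are defined for every subsheaf $F\subset f_*V$.

\begin{dfn}
{\rm A non-zero subsheaf $F\subset f_*V$ is} heavy {\rm if $\rk F\le rn/2$ and $\mu(F)\ge\mu(f_*V)-\varepsilon/P$.}
\end{dfn}

\begin{prp}\label{inequality}
Let $V$ be a $Z$--modification with $\deg Z\le n/(12P)$, and let $F\subset f_*V$ be heavy. Then
\begin{equation}\label{ineq1}
\sigma_{cZ}(U_0)+\sum_{i\ge1}\sigma_{-2Z}(U_i)\,\ge\,e(F)/6-\varepsilon\rk F\,.
\end{equation}
If moreover $\mu_{\max}\le\mu+\varepsilon$ for both $\Lambda(cZ)$ and $\Lambda(-2Z)$, then
\begin{equation}\label{ineq2}
\sigma_{cZ}(U_0)\ge-5\varepsilon u_0\,,\qquad e(F)\le36\varepsilon n\,,\qquad u_0\le2n/3\,.
\end{equation}
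\end{prp}

\begin{proof}
We work at a point $y$ of $Z$, and omit $\ell$ from the notation. The relations $m_1=v_1$ and $z^2m_i=z^2v_i-t_yv_{i-1}$, with $t_y\ne0$, show that $V$ is generated by $z^2M$ and $v_r$. Now $v_r=z^{-c}m$, where
\[
m\,=\,t_y^{r-1}m_1+t_y^{r-2}z^2m_2+\cdots
\]
is a local section of $M$ whose pull--back generates $M_0$. The completion of $f_*V$ at $f(y)$ is a direct sum indexed by the points of the fiber, and the pull--back by $\varphi$ of the summand indexed by $y$ is therefore $z^{-c}\mathcal O m\oplus z^2M^1$. This gives an exact sequence
\[
0\longrightarrow\Lambda(-2Z)\otimes M^1\longrightarrow\varphi^*f_*V\longrightarrow\Lambda(cZ)\otimes M_0\longrightarrow0\,.
\]

It follows that the graded pieces of $\varphi^*F$ are subsheaves of full rank in $(U_0\cap\Lambda(cZ))\otimes M_0$ and in $(U_i\cap\Lambda(-2Z))\otimes M_i$, $i\ge1$. Adding up degrees, and using $cu_0-2\sum_{i\ge1}u_i=2e(F)$, we find that $P\big(\deg F-\mu(f_*V)\rk F\big)$ is at most
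\[
\sigma_{cZ}(U_0)+\sum_{i\ge1}\sigma_{-2Z}(U_i)+\sum_iw_iu_i+\frac{2P\deg Z}{n}\,e(F)\,.
\]
By Proposition \ref{auxiliary} and the bound on $\deg Z$, the last two terms add up to at most $-e(F)/6$. As $F$ is heavy, \eqref{ineq1} follows.

Under the additional hypothesis we have $\sigma_{cZ}(U_0)\le\varepsilon u_0$ and $\sigma_{-2Z}(U_i)\le\varepsilon u_i$. Also $\rk F\le3u_0$, because $e(F)\ge0$. Hence \eqref{ineq1} gives
\[
\varepsilon u_0\,\ge\,\sigma_{cZ}(U_0)\,\ge\,e(F)/6-5\varepsilon u_0\,.
\]
This proves the first two assertions of \eqref{ineq2}. Finally, $u_0=(\rk F+e(F))/r\le n/2+18\varepsilon n\le2n/3$, since $n$ is large.
\end{proof}

\subsection{Elimination of heavy subsheaves}

\begin{prp}\label{elimination}
For every integer $d_0$ there is a bundle $V$ on $Y$, of rank $r$ and degree $rd_0+n\deg M$, such that $f_*V$ has no heavy subsheaf.
\end{prp}

\begin{proof}
Put
\[
s\,=\,\lfloor12\varepsilon n\rfloor+1\,\asymp\,n^{2/5}\,,\qquad J\,=\,\lfloor n/(12Ps)\rfloor\,\asymp\,n^{3/5}\,.
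\]
Call an index $j\in\{1,\dots,J\}$ \emph{clear} if all the integers in the two intervals
\[
[\,d_0+c(j-1)s,\ d_0+cjs\,]\qquad\text{and}\qquad[\,d_0-2js,\ d_0-2(j-1)s\,]
\]
are good. All these intervals lie in one of length $(c+2)Js\le n/4$. An interval of length $\lambda$ meets at most $\lambda/s+2$ intervals of each kind. By Proposition \ref{most}, only $O(n^{2/5})$ indices are not clear. Let $\gamma_j$ be the number of clear indices in $\{1,\dots,j\}$. As $n$ is large,
\begin{equation}\label{many}
\gamma_J\,=\,J-O(n^{2/5})\,>\,36\varepsilon n\,.
\end{equation}

Choose an admissible divisor $B_1+\cdots+B_J$, with each $B_j$ effective of degree $s$, and put $Z_j=B_1+\cdots+B_j$. There are finitely many divisors $D$ with $-2Z_J\le D\le cZ_J$. We choose $L$ of degree $d_0$ so general that, for each of them,
\begin{equation}\label{general}
d_0+\deg D\ \text{ is good}\quad\Longrightarrow\quad\mu_{\max}(\Lambda(D))\le\mu(\Lambda(D))+\varepsilon\,.
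\end{equation}
If $j$ is clear, then \eqref{ineq2} applies both to $Z_{j-1}$--modifications and to $Z_j$--modifications. We will prove the following by induction on $j$.

\medskip
\emph{Claim.} For $0\le j\le J$ there is a $Z_j$--modification $V_j$ such that every heavy subsheaf $F\subset f_*V_j$ has $e(F)\ge\gamma_j$.
\medskip

The Claim implies the proposition. Indeed, let $j$ be the last clear index. A heavy subsheaf of $f_*V_j$ would have $e(F)\ge\gamma_J$, which is impossible by \eqref{ineq2} and \eqref{many}.

For $j=0$ we take $V_0=L\otimes f^*M$ and use $e(F)\ge0$. Suppose that $V_{j-1}$ has been constructed. For $t\in k$, let $V(t)$ be obtained from $V_{j-1}$ by the construction of \S\ref{modifications}, with $t_y=t$ at all points of $B_j$. Thus $V(0)=V_{j-1}$, and $V(t)$ is a $Z_j$--modification for $t\ne0$. Assume, for a contradiction, that for every $t\ne0$ there is a heavy subsheaf $F_t\subset f_*V(t)$ with $e(F_t)\le\gamma_j-1$.

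Let $G_t=U_0(F_t)\cap\Lambda(cZ_j)$. The degrees of $F_t$ and $G_t$ are bounded above, because these are subsheaves of the fixed bundles $f_*(L(cZ_j))\otimes M$ and $\Lambda(cZ_j)$. They are bounded below as well: for $F_t$ because it is heavy, and for $G_t$ by \eqref{ineq1}. Hence the ranks and degrees of $F_t$ and $G_t$ are constant for $t$ in an infinite set $\Sigma$.

For all $t$, including $t=0$, we have the homomorphism
\[
\varphi^*f_*V(t)\,\longrightarrow\,\Lambda(cZ_j)\otimes M_0\,.
\]
Consider the triples $(t,F,G)$, where $F\subset f_*V(t)$ and $G\subset\Lambda(cZ_j)$ are subsheaves with those ranks and degrees, and this homomorphism sends $\varphi^*F$ into $G\otimes M_0$. They form a closed subscheme of a product of two Quot schemes, which is proper over the $t$--line. Its image contains $\Sigma$, hence also $0$. Let $(0,F,G)$ be such a triple, and fix some $t\in\Sigma$.

The sheaf $F$ is a heavy subsheaf of $f_*V_{j-1}$, and $U:=U_0(F)$ is contained in $G_\eta$. By the induction hypothesis,
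\[
\gamma_{j-1}\,\le\,e(F)\,\le\,r\rk G-\rk F\,=\,e(F_t)\,\le\,\gamma_j-1\,.
\]
This forces $j$ to be clear, and all the inequalities to be equalities. In particular $U=G_\eta$. Put $u=\dim U>0$. Applying \eqref{ineq2} to $F\subset f_*V_{j-1}$, we get $u\le2n/3$ and
\[
\sigma_{cZ_{j-1}}(U)\,\ge\,-5\varepsilon u\,.
\]
On the other hand, $G\subset U\cap\Lambda(cZ_j)$ has the rank and degree of $G_t$. Applying \eqref{ineq2} to $F_t\subset f_*V(t)$, we get
\[
\sigma_{cZ_j}(U)\,\ge\,\sigma_{cZ_j}(U_0(F_t))\,\ge\,-5\varepsilon u\,.
\]
Lemma \ref{mixing} now provides a divisor $D$ with $cZ_{j-1}\le D\le cZ_j$ and
\[
\sigma_D(U)\,\ge\,-5\varepsilon u+\frac{su}{2n}\,>\,\varepsilon u\,.
\]
But $d_0+\deg D$ is good, since $j$ is clear. This contradicts \eqref{general}, and the Claim is proved.
\end{proof}

\subsection{Proof of Theorem \ref{main'}}
Let $d$ be any integer, and put $N=rn$. By Proposition \ref{elimination}, there is a bundle $\widetilde V$ of rank $r$, with $d\le\deg\widetilde V<d+r$, whose direct image has no heavy subsheaf. Take a subsheaf $V\subset\widetilde V$ of rank $r$ and degree $d$. Every non-zero $F\subset f_*V$ of rank at most $N/2$ then satisfies
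\[
\mu(F)\,<\,\mu(f_*\widetilde V)-\frac\varepsilon P\,<\,\mu(f_*V)+\frac1n-\frac{n^{-3/5}}P\,\le\,\mu(f_*V)-N^{-2/3}\,,
\]
since $n$ is large. By openness, the inequality in (S) holds for subsheaves of rank at most $N/2$ whenever $V$ is general, of any degree.

For the remaining ranks we use duality. We have $(f_*V)^\vee=f_*(V^\vee\otimes\omega_{Y/X})$, and $V^\vee\otimes\omega_{Y/X}$ is general if $V$ is. If $F\subset f_*V$ is a subbundle of rank $\nu>N/2$, then its annihilator $F^\perp\subset(f_*V)^\vee$ has rank $N-\nu<N/2$, and
\[
\deg F-\nu\,\mu(f_*V)\,=\,\deg F^\perp-(N-\nu)\,\mu\big((f_*V)^\vee\big)\,\le\,-N^{-2/3}(N-\nu)\,.
\]
Hence $f_*V$ has property (S). This proves Theorem \ref{main'}, and with it Theorem \ref{main}. \qed

\end{document}
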